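# A short proof that symplectic capacities coincide near the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbondandolo, Benedetti and Edtmair proved that all normalized symplectic capacities agree on domains $C^2$-close to the ball in $\mathbb C^n$, and that the optimal embeddings exist. We give a self-contained proof using only calculus, Gronwall's inequality and Moser's method. The normal form theory behind the original proof is replaced by one explicit map, the first Fourier coefficient of the characteristic flow. The resulting pinching constant does not depend on $n$. The same map also gives a direct proof of their normal form for contact forms near a Zoll form.

## 1. Introduction

On $\mathbb C^n$, with its Euclidean product, put
$$\omega(u,w)=\langle iu,w\rangle,\qquad \lambda_z=\tfrac12\omega(z,\cdot),\qquad H_0(z)=\pi|z|^2 .$$
Let $E(a_1,\dots,a_n)=\{\sum_j\pi|z_j|^2/a_j<1\}$, $B(a)=E(a,\dots,a)$ and $Z(a)=\{\pi|z_1|^2<a\}$. We write $U\hookrightarrow V$ if some symplectomorphism **of all of $\mathbb C^n$** maps $U$ into $V$.

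A symplectic capacity $c$ is monotone under $\hookrightarrow$ and satisfies $c(rU)=r^2c(U)$. It is *normalized* if $c(B(a))=c(Z(a))=a$. It is *$n$-normalized* if $c(E(a_1,\dots,a_n))$ is the $n$-th smallest of the numbers $ka_j$, $k\ge1$, counted with repetitions.

A smooth starshaped domain has the form $A=\{H<1\}$, where $H$ is positively 2-homogeneous, and smooth and positive away from $0$. Its systole $\operatorname{sys}(A)$ is the least action $\int_\gamma\lambda$ of a closed characteristic $\gamma\subset\partial A$. We call $H$ *$\varepsilon$-pinched* if, in the operator norm,
$$\|\nabla^2H(z)-2\pi I\|\le\varepsilon\qquad\text{for all }z\neq0 .$$
If $A$ has radial function $\pi^{-1/2}f$, then $H(z)=H_0(z)/f(z/|z|)^2$. So for each $\varepsilon>0$, pinching holds on a $C^2$-neighborhood of $B(1)$. Other radii follow by scaling.

**Theorem A.** *There is $\varepsilon>0$, independent of $n$, with the following property. Let $A=\{H<1\}$, where $H$ is $\varepsilon$-pinched. Let $T_-=\operatorname{sys}(A)$, and let $T_+$ be the largest action not exceeding $9/8$ of a closed characteristic on $\partial A$. Then*
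$$B(T_-)\hookrightarrow A\hookrightarrow Z(T_-),\qquad E\big(T_+,\tfrac12T_+,\dots,\tfrac12T_+\big)\hookrightarrow A\hookrightarrow B(T_+).$$
*Hence $c(A)=\operatorname{sys}(A)$ for every normalized capacity, and $c(A)=T_+$ for every $n$-normalized capacity.*

### Previous results

Apart from the uniformity in $n$, Theorem A is due to Abbondandolo, Benedetti and Edtmair. The first chain of embeddings is their main result [ABE, Theorem 1], and the second is [ABE, Theorem 2]. They also showed that $C^1$-closeness is not enough.

Earlier results assumed $C^3$-closeness. The local systolic inequality was proved in [ABHS] for $n=2$, and in [AB] for all $n$, together with the embedding into the cylinder. The ball embedding for $n=2$ is due to Edtmair [E]. Normalized capacities do not agree on all convex domains [HO]. For recent related results see [S, MRV].

To my knowledge, [ABE] contains the only previous proof of the full statement. It has two parts.

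* The ball embedding starts from the normal form of [AB]. That normal form rests on a quantitative version of Bottkol's theorem [Bot], proved by an inverse mapping argument in function spaces. It is sharpened and then transformed by three Moser isotopies into a "quasi-invariant" normal form [ABE, §§4–6].
* The cylinder embedding lifts Hamiltonian diffeomorphisms to domains, shows that suitable homotopies of Hamiltonians give symplectomorphic domains, and builds such homotopies from the Hamilton–Jacobi equation [ABE, §§1, 3].

### What is new

The proof in §§2–4 uses none of these results. Let $\phi^t$ be the Hamiltonian flow of $H$, and let $\delta(z)=|\phi^1(z)-z|$. The map
$$\Psi(z)=\int_0^1e^{-2\pi it}\phi^t(z)\,dt$$
pulls the Hopf action back to a circle action. One integration by parts shows that this action differs from $\phi^t$ by $O(\delta)$, *pointwise*. Making the action Hamiltonian then costs an error $O(\delta^2)$. After scaling so that $\operatorname{sys}(A)=1$, this error is dominated by the explicit function $\frac12\omega(z,\phi^1(z))$. This gives the ball embedding. The cylinder embedding is the time-one map of one explicit Hamiltonian.

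All constants are absolute, which gives the uniformity in $n$. Section 5, which is not needed for Theorem A, uses the same map to prove the general normal form [ABE, Theorem 3] in full.

Several ideas are borrowed. The formula for $\Psi$ is Bochner's linearization formula [Boc], applied here to a flow that is not periodic. The use of averaging in contact systolic geometry goes back to [APB]. From [ABE] I take the idea of absorbing the quadratic error of a Moser isotopy [Mo] by a gradient inequality, and the cut-off argument at the origin.

## 2. A function that detects the systole

Throughout §§2–4, $H$ is $\varepsilon$-pinched and $\varepsilon>0$ is sufficiently small. All constants in $O(\cdot)$ are absolute. Estimates are pointwise, with tensors measured in the operator norm.

A map or vector field is *homogeneous* if it commutes with positive dilations. We take such objects to be smooth on $\mathbb C^n\setminus0$ and extend them by $0$ at the origin. A bound on the derivative is then a Lipschitz bound on all of $\mathbb C^n$. Homogeneous vector fields are complete on $\mathbb C^n\setminus0$.

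Let $X=i\nabla H$. Then $\iota_X\omega=-dH$ and, by Euler's identity, $\lambda(X)=H$. So the flow $\phi^t$ of $X$ is homogeneous and preserves $\lambda$, and the actions of the closed characteristics are the periods of its nonzero closed orbits. Since $dX=2\pi i+O(\varepsilon)$, Gronwall's inequality and Euler's identity give
$$d\phi^t=e^{2\pi it}+O(\varepsilon t),\qquad \phi^t(z)=e^{2\pi it}z+O(\varepsilon t|z|)\qquad(0\le t\le2).\tag{1}$$
Define
$$v(z)=\phi^1(z)-z,\qquad \delta=|v|,\qquad F(z)=\tfrac12\,\omega\big(z,\phi^1(z)\big).$$
By (1), $v$ is $O(\varepsilon)$-Lipschitz.

**Lemma 1.** *If $F\le0$ everywhere, or $F\ge0$ everywhere, then $\delta^2\le2\sqrt\varepsilon\,|F|$.*

*Proof.* Invariance of $\lambda$ means $\omega(z+v,d\phi^1u)=\omega(z,u)$. Therefore
$$dF(u)=\tfrac12\omega(u,z+v)+\tfrac12\omega(z,d\phi^1u)=-\tfrac12\omega(v,u+d\phi^1u)=-\omega(v,u)+O(\varepsilon\delta|u|).$$
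Integrating along a segment, and using the Lipschitz bound on $v$, we get
$$F(z+u)=F(z)-\omega(v(z),u)+O\big(\varepsilon(\delta(z)+|u|)\,|u|\big).$$
For $u=\pm\varepsilon^{-1/2}iv(z)$, the right side is $F(z)\mp\varepsilon^{-1/2}\delta(z)^2+O(\delta(z)^2)$. Since $F$ does not change sign, $|F(z)|\ge(\varepsilon^{-1/2}-O(1))\,\delta(z)^2$. ∎

**Lemma 2.** *The numbers $T_\pm$ exist and equal $1+O(\varepsilon)$. The function $F$ associated with $T_-H$ is nonpositive, and the one associated with $T_+H$ is nonnegative.*

*Proof.* The function associated with $tH$ is $F_t(z)=\frac12\omega(z,\phi^t(z))$. For $|z|=1$, (1) gives
$$F_t(z)=\tfrac12\sin2\pi t+O(\varepsilon),\qquad \partial_tF_t(z)=\pi\cos2\pi t+O(\varepsilon).$$
So on $[\frac78,\frac98]$ the function $t\mapsto F_t(z)$ is increasing and has a unique zero $\tau(z)=1+O(\varepsilon)$, which is continuous in $z$.

Put $t_-=\min\tau$ and $t_+=\max\tau$. Then $F_{t_-}\le0\le F_{t_+}$, and each of these two functions vanishes somewhere on the unit sphere. Lemma 1, applied to the $O(\varepsilon)$-pinched functions $t_\pm H$, shows that $t_\pm$ are periods of closed orbits.

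Conversely, every period in $[\frac78,\frac98]$ is a value of $\tau$. By (1) there is no period in $(0,\frac78]$, since $|e^{2\pi it}-1|/t$ has a positive lower bound there. Hence $t_\pm=T_\pm$. ∎

## 3. Comparison with the ball

**Proposition 3.** *If $F\le0$, then $B(1)\hookrightarrow A$. If $F\ge0$, then $A\hookrightarrow B(1)$.*

*Proof.* **Step 1: a circle action.** Let $\Psi(z)=\int_0^1e^{-2\pi it}\phi^t(z)\,dt$. By (1), $d\Psi=I+O(\varepsilon)$. Thus $\Psi-\mathrm{id}$ is a contraction of $\mathbb C^n$, and $\Psi$ is a homogeneous diffeomorphism of $\mathbb C^n\setminus0$. Consider the circle action
$$\theta_t=\Psi^{-1}\circ e^{2\pi it}\circ\Psi,\qquad\text{with generator}\quad Y=(d\Psi)^{-1}(2\pi i\Psi).$$
It satisfies $d\theta_t=e^{2\pi it}+O(\varepsilon)$. Integration by parts gives the key identity
$$d\Psi(X)=\int_0^1e^{-2\pi it}\,\partial_t\phi^t\,dt=2\pi i\Psi+v,\qquad\text{so}\qquad X-Y=(d\Psi)^{-1}v=O(\delta).\tag{2}$$

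Fix $z\ne0$. For $t\in[0,1]$ put $x(t)=\phi^t(z)$, $y(t)=\theta_t(z)$ and $\xi=y-x$. We have $\delta(x(t))=|\phi^t(\phi^1z)-\phi^t(z)|\le2\delta(z)$, and so $\delta(y)\le2\delta(z)+|\xi|$. By (2),
$$\dot\xi=(Y-X)(y)+X(y)-X(x)=O(\delta(z)+|\xi|).$$
Since $\xi(0)=0$, Gronwall's inequality gives
$$|\xi(t)|+|\dot\xi(t)|+\delta(\theta_tz)=O(\delta(z)).\tag{3}$$

For a function or form $\beta$, write $\bar\beta=\int_0^1\theta_t^*\beta\,dt$. Integration by parts gives
$$\bar\beta-\beta=\int_0^1(1-t)\,\theta_t^*\mathcal L_Y\beta\,dt.\tag{4}$$

**Step 2: the action of its orbits.** Let $G=\bar\lambda(Y)$, so that $G(z)$ is the integral of $\lambda$ over the $\theta$-orbit of $z$. Since $\bar\lambda$ is invariant, Cartan's formula gives $\iota_Y\bar\omega=-dG$. We claim that
$$G-\bar H=-F+O(\delta^2).\tag{5}$$
Substitute $y=x+\xi$, and use $\frac12\omega(x,\dot x)=H(x)$ and $\omega(\xi,\dot x)=dH_x(\xi)$. This gives
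$$\tfrac12\omega(y,\dot y)-H(y)=\tfrac12\tfrac d{dt}\omega(x,\xi)+\tfrac12\omega(\xi,\dot\xi)-\big[H(x+\xi)-H(x)-dH_x(\xi)\big].$$
The last two terms are $O(\delta(z)^2)$, by (3) and because $\nabla H$ is Lipschitz. Now integrate over $[0,1]$. The left side gives $G(z)-\bar H(z)$. The first term on the right gives $\frac12\omega(\phi^1z,\,z-\phi^1z)=-F(z)$. This proves (5).

**Step 3: Moser's method.** We use the following computation twice. Let $\Omega_s=\Omega_0+s\,d\eta$, $s\in[0,1]$, be symplectic forms on $\mathbb C^n\setminus0$, and let $K_s=(1-s)K_0+sK_1$ be functions. Define $V_s$ by $\iota_{V_s}\Omega_s=-\eta$. Its flow $\psi_s$ satisfies $\psi_s^*\Omega_s=\Omega_0$. Put $\sigma_s=\iota_Y\Omega_s+dK_s$. Then $dK_s(V_s)=\sigma_s(V_s)-\eta(Y)$, so
$$\tfrac d{ds}(K_s\circ\psi_s)=\big[K_1-K_0-\eta(Y)+\sigma_s(V_s)\big]\circ\psi_s.\tag{6}$$
In both applications $\Omega_s=\omega+O(\varepsilon)$, so $\Omega_s$ is nondegenerate and $|V_s|\le2|\eta|$. Also $V_s$ is homogeneous, so its flow exists.

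*From $(\Omega_0,K_0)=(\omega,H)$ to $(\Omega_1,K_1)=(\bar\omega,G)$.* Put
$$\sigma=\iota_Y\omega+dH=\iota_{Y-X}\,\omega,\qquad \eta=\int_0^1(1-t)\,\theta_t^*\sigma\,dt .$$
Both forms are $O(\delta)$, by (2) and (3). Since $d\sigma=\mathcal L_Y\omega$ and $\sigma(Y)=\mathcal L_YH$, formula (4) gives
$$d\eta=\bar\omega-\omega,\qquad \eta(Y)=\bar H-H.$$
Moreover $\sigma_s=(1-s)\sigma$, so $\sigma_s(V_s)=O(\delta^2)$. By (5), the bracket in (6) equals
$$G-\bar H+O(\delta^2)=-F+O(\delta^2).$$
By Lemma 1, this is nonnegative if $F\le0$, and nonpositive if $F\ge0$. So $G\circ\psi_1\ge H$ in the first case, and $G\circ\psi_1\le H$ in the second.

*From $(\bar\omega,G)$ to $(\Psi^*\omega,H_0\circ\Psi)$.* Take $\eta=\Psi^*\lambda-\bar\lambda$. Now $\sigma_s=0$ and $\eta(Y)=H_0\circ\Psi-G$, so the bracket in (6) vanishes. The resulting map $\psi_1'$ therefore satisfies $H_0\circ\Psi\circ\psi_1'=G$.

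The composition $\chi=\Psi\circ\psi_1'\circ\psi_1$ is a homogeneous symplectomorphism of $(\mathbb C^n\setminus0,\omega)$, with $H_0\circ\chi=G\circ\psi_1$. Hence $\chi(A)\supset B(1)$ if $F\le0$, and $\chi(A)\subset B(1)$ if $F\ge0$.

**Step 4: smoothing at the origin.** The construction of $\chi$ does not use the sign of $F$, depends smoothly on parameters, and gives the identity for $H=H_0$. Applying it to $(1-r)H_0+rH$, $r\in[0,1]$, gives an isotopy $\chi_r$ of homogeneous symplectomorphisms from $\mathrm{id}$ to $\chi$. These maps preserve $\lambda$. So the vector field $U_r$ generating the isotopy has Hamiltonian $\lambda(U_r)$.

Cut this Hamiltonian off inside a small ball around $0$ that misses every set $\chi_r(\mathbb C^n\setminus A)$. The new time-one map is a symplectomorphism of $\mathbb C^n$ that agrees with $\chi$ outside $A$. It therefore maps $A$ onto $\chi(A)$. ∎

## 4. Comparison with the cylinder

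**Proposition 4.** *If $\partial A$ has a closed characteristic $\gamma$ of action $1$, then $E(1,\frac12,\dots,\frac12)\hookrightarrow A\hookrightarrow Z(1)$.*

*Proof.* We move $\gamma$ to a round circle. Write
$$z=\big(\sqrt{(1+s)/\pi}\;e^{2\pi it},\,w\big),\qquad s\ge-1,\quad t\in\mathbb R/\mathbb Z,\quad w\in\mathbb C^{n-1}.$$
Then
$$\lambda=(1+s)\,dt+\tfrac12\omega(w,dw),\qquad H_0=1+s+\pi|w|^2.$$
The cylinder is $\{s<0\}$, and the ellipsoid is $\{s+2\pi|w|^2<0\}$.

After a unitary transformation, $\gamma$ meets $\mathbb R_{>0}\times\{0\}$. By (1) and the equation $\dot\gamma=X(\gamma)$, it is then $O(\varepsilon)$-close in $C^1$ to the circle $\gamma_0=\{s=0,\ w=0\}$. So $\gamma$ is a graph $t\mapsto(a(t),t,b(t))$ with $a,b,b'=O(\varepsilon)$. Its action is $1$, which means that
$$a+\tfrac12\omega(b,b')=p'$$
for a *periodic* function $p=O(\varepsilon)$.

The Hamiltonian $P=\omega(w,b(t))-p(t)$ has the equations $\dot t=0$, $\dot w=b(t)$, $\dot s=p'(t)-\omega(w,b'(t))$. Its time-one map is
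$$(s,t,w)\longmapsto\big(s+a(t)-\omega(w,b'(t)),\ t,\ w+b(t)\big).\tag{7}$$
Fix a smooth function $\kappa$, supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. Let $\Phi:\mathbb C^n\to\mathbb C^n$ be the time-one map of $\kappa(s)\kappa(|w|^2)P$. This Hamiltonian has gradient $O(\varepsilon)$. So $|\Phi(z)-z|=O(\varepsilon)$, and $\Phi$ is given by (7) on $U=\{|s|\le\frac18,\ |w|^2\le\frac18\}$. In particular $\Phi(\gamma_0)=\gamma$.

We claim that, on all of $\mathbb C^n$,
$$N:=H\circ\Phi-H_0=O\big(\varepsilon(|s|+|w|^2)\big).\tag{8}$$
Outside $U$ this follows from $N=O(\varepsilon(1+|z|^2))$. On $U$, fix $t$ and write
$$N=(H-H_0)\circ\Phi+(H_0\circ\Phi-H_0).$$
For fixed $t$, the map (7) is affine in $(s,w)$ with bounded coefficients, and $H_0\circ\Phi-H_0$ is affine with coefficients $O(\varepsilon)$. By pinching, the first and second derivatives of $N$ in $(s,w)$ are therefore $O(\varepsilon)$.

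Next, $\gamma_0$ is a characteristic of $\{H\circ\Phi=1\}$. So along $\gamma_0$ the tangent space of this hypersurface is the $\omega$-orthogonal of $\partial_t$, which is $\ker ds$. Hence $N=0$ and $\partial_wN=0$ on $\gamma_0$. Taylor's formula in $(s,w)$ now gives (8).

We have shown that
$$H\circ\Phi-1=s+\pi|w|^2+O\big(\varepsilon(|s|+|w|^2)\big).$$
If $s\ge0$, this is nonnegative. If $s+2\pi|w|^2<0$, it is at most $-\frac12|s|+O(\varepsilon|s|)<0$. Thus $E(1,\frac12,\dots,\frac12)\subset\Phi^{-1}(A)\subset Z(1)$. ∎

**Proof of Theorem A.** By Lemma 2, the functions $T_\pm H$ are $O(\varepsilon)$-pinched and satisfy the respective sign conditions of Proposition 3. They define the domains $T_\pm^{-1/2}A$, each of which has a closed characteristic of action $1$. Propositions 3 and 4 give the four embeddings after rescaling.

A normalized capacity equals $T_-$ at both ends of the first chain. An $n$-normalized capacity equals $T_+$ at both ends of the second. ∎

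## 5. The normal form near an arbitrary Zoll form

A contact form is *Zoll* if its Reeb flow is a free circle action. We scale the period to $1$. The following is [ABE, Theorem 3].

**Theorem B.** *Let $\alpha_0$ be a Zoll form on a closed manifold $M$, and let $\nu>0$. For every contact form $\alpha$ sufficiently $C^2$-close to $\alpha_0$, there are a diffeomorphism $\Phi$ and smooth functions $T>0$ and $h$ with $\Phi^*\alpha=Te^h\alpha_0$, such that:*

* *(a) $T$ is invariant under the Reeb flow of $\alpha_0$;*
* *(b) $h$ and $dh$ vanish on the critical set of $T$;*
* *(c) $\min Te^h=\min T$ and $\max Te^h=\max T$;*
* *(d) each closed Reeb orbit of $\alpha$ either has minimal period greater than $1/\nu$, or is short, meaning that its minimal period lies in $(1-\nu,1+\nu)$;*
* *(e) the short orbits are exactly the curves $\Phi(\gamma)$, where $\gamma$ is a Reeb orbit of $\alpha_0$ consisting of critical points of $T$, and $\Phi(\gamma)$ has minimal period $T(\gamma)$.*

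*The triple $(\Phi,T,h)$ varies smoothly in smooth families of forms $\alpha$, and equals $(\mathrm{id},1,0)$ for $\alpha=\alpha_0$.*

We use one classical result [Ms, P]: a closed manifold with a smooth action of a compact Lie group embeds equivariantly in a finite-dimensional orthogonal representation. Steps 1 and 2 below replace Bottkol's theorem and the normal form of [AB]. Step 3 is a shortened form of [ABE, §5].

*Proof.* We may assume that $M$ lies in a Euclidean space and that the Reeb flow of $\alpha_0$ is $e^{tL}$, with $L$ skew-symmetric and $e^L=I$. The nearest-point projection $\Pi$ onto $M$ is smooth and equivariant near $M$. Let $\|\alpha-\alpha_0\|_{C^2}\le\varepsilon$. Constants may now depend on $(M,\alpha_0,\nu)$, and $\asymp$ means comparability up to such constants.

**Step 1: normalizing the return time.** The Reeb field $R$ of $\alpha$ is $Lx+O(\varepsilon)$ in $C^1$. For bounded times, its flow $\rho^t$ is $e^{tL}+O(\varepsilon)$ in $C^1$. Put $b(t,x)=\langle\rho^tx-x,Lx\rangle$. For $\alpha=\alpha_0$ we have $b(1,x)=0$ and $\partial_tb(1,x)=|Lx|^2>0$. So, on a fixed interval around $1$, $\partial_tb$ has a positive lower bound and $b(\cdot,x)$ has a unique zero $\tau(x)$. The function $\tau$ is smooth and equals $1+O(\varepsilon)$ in $C^1$.

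Let $\phi^t$ be the flow of $X=\tau R$. Put $v(x)=\phi^1x-x$ and $\delta=|v|$. For bounded $t$, the map $\phi^t-e^{tL}$ is $O(\varepsilon)$ in $C^1$. In particular so is $v$, and
$$v(\phi^tx)=\phi^t(\phi^1x)-\phi^t(x)=e^{tL}v(x)+O(\varepsilon\delta(x)).\tag{9}$$

We claim that
$$\operatorname{dist}(v(x),\mathbb R\,Lx)\asymp\delta(x).\tag{10}$$
Let $v_0=\rho^{\tau(x)}x-x$, which is orthogonal to $Lx$. For $y=\rho^tx$ with $0\le t\le2$, we have
$$\rho^{\tau(x)}y-y=\rho^t(x+v_0)-\rho^t(x)=O(|v_0|).$$
So $b(\tau(x),y)=O(|v_0|)$, and hence $\tau(y)-\tau(x)=O(|v_0|)$. It follows that $\phi^1x=\rho^{\tau(x)+r}x$, where $r=\int_0^1\tau(\phi^tx)\,dt-\tau(x)=O(|v_0|)$. Thus $v=v_0+rLx+O(\varepsilon|v_0|)$, and both sides of (10) are comparable to $|v_0|$.

Next, *every closed Reeb orbit of period at most $1+\nu+1/\nu$ lies in $\Gamma=\{\delta=0\}$.* Indeed, a point $x$ on it satisfies $\phi^\ell x=x$ for some bounded $\ell>0$. The circle action is free, so
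$$\operatorname{dist}(\ell,\mathbb Z)\asymp|e^{\ell L}x-x|=|e^{\ell L}x-\phi^\ell x|=O(\varepsilon\ell).$$
Hence $\ell=k+O(\varepsilon)$ for an integer $k\ge1$. Summing (9) over $t=0,\dots,k-1$ gives
$$k\,v(x)+O(\varepsilon\delta(x))=\phi^kx-x=\phi^{k-\ell}x-x=(k-\ell)\big(Lx+O(\varepsilon)\big).$$
So $k-\ell=O(\delta(x))$, and then $\operatorname{dist}(v(x),\mathbb R\,Lx)=O(\varepsilon\delta(x))$. By (10), $\delta(x)=0$.

**Step 2: the circle action.** Put
$$m(x)=\int_0^1e^{-tL}\phi^t(x)\,dt,\qquad \Psi=\Pi\circ m .$$
Then $\Psi=\mathrm{id}+O(\varepsilon)$ in $C^1$, so $\Psi$ is a diffeomorphism of $M$. Let $Y$ generate the free circle action $\theta_t=\Psi^{-1}\circ e^{tL}\circ\Psi$. Bars again denote $\theta$-averages.

As in (2), $dm(X)=Lm+v$. By equivariance of $\Pi$,
$$W:=X-Y=(d\Psi)^{-1}d\Pi_m(v)=v+O(\varepsilon\delta).$$
The last equality uses $d\Pi_xv=v+O(\delta^2)$, which holds because $x$ and $x+v$ lie in $M$. The Gronwall argument for (3) gives $\theta_tx-\phi^tx=O(\delta(x))$ for $0\le t\le1$. So (9) also holds with $v(\theta_tx)$ on the left. Consequently
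$$\delta\circ\theta_t\asymp\delta,\qquad \theta_t^*W=W+O(\varepsilon\delta).$$

Let $S=\bar\alpha(Y)=1+O(\varepsilon)$ and $\sigma=\iota_Yd\alpha=-\iota_Wd\alpha=O(\delta)$. By Cartan's formula,
$$dS=-\bar\sigma=\iota_Wd\alpha_0+O(\varepsilon\delta).$$
Since $\ker d\alpha_0=\mathbb R\,Lx$, (10) gives $|dS|\asymp\delta$.

Thus $\Gamma$ is the critical set of the invariant function $S$. On $\Gamma$ we have $X=Y$, so each $\theta$-orbit in $\Gamma$ is a closed Reeb orbit of minimal period $S$. By Step 1 these are exactly the short orbits, and (d) holds.

Starting at $x\notin\Gamma$, follow $\pm\nabla S/|\nabla S|$ for time $\varepsilon^{-1/2}\delta(x)$. Since $\delta$ is $O(\varepsilon)$-Lipschitz, it stays above $\delta(x)/2$ along the way. So $S$ changes by at least a constant times $\varepsilon^{-1/2}\delta(x)^2$. This proves
$$\delta^2\le O(\sqrt\varepsilon)\,\min\{S-\min S,\ \max S-S\}.\tag{11}$$

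**Step 3: Moser's method.** Let $\beta_s=\beta_0+s(\eta+df)$, $s\in[0,1]$, be contact forms with Reeb fields $R_s$. Define $V_s$ by
$$\beta_s(V_s)=-f,\qquad \iota_{V_s}d\beta_s=\eta(R_s)\beta_s-\eta .$$
Then $\mathcal L_{V_s}\beta_s+\partial_s\beta_s=\eta(R_s)\beta_s$. So the flow $\psi_s$ of $V_s$ satisfies
$$\psi_1^*\beta_1=\exp\Big(\int_0^1\eta(R_s)\circ\psi_s\,ds\Big)\beta_0.\tag{12}$$
In both applications below, $(\beta_s,d\beta_s)=(\alpha_0,d\alpha_0)+O(\varepsilon)$. So $d\beta_s$ is uniformly nondegenerate on $\ker\beta_s$.

*From $\beta_0=\alpha$ to $\beta_1=\bar\alpha$.* By (4) we can take
$$\eta=\int_0^1(1-t)\,\theta_t^*\sigma\,dt,\qquad f=\int_0^1(1-t)\,(\alpha(Y)-1)\circ\theta_t\,dt .$$
Then $\eta=O(\delta)$, $\eta(Y)=0$ and $f=O(\varepsilon)$. The vectors $Y-\beta_s(Y)R_s$ and $V_s+fR_s$ lie in $\ker\beta_s$. Their contractions with $d\beta_s$ are $(1-s)\sigma+s\bar\sigma$ and $\eta(R_s)\beta_s-\eta$, both of which are $O(\delta)$. Hence
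$$R_s,\ V_s\in\mathbb R\,Y+O(\delta),\qquad\text{and so}\qquad \eta(R_s)=O(\delta^2).$$
In particular $\psi_s$ preserves each $\theta$-orbit in $\Gamma$.

The smooth function $Q=\overline{\delta^2}$ satisfies $Q\asymp\delta^2$, $dQ=O(\delta)$ and $dQ(Y)=0$. So $dQ(V_s)=O(Q)$, and Gronwall's inequality gives $\delta\circ\psi_s\asymp\delta$. By (12),
$$(\psi_1^{-1})^*\alpha=e^g\,\bar\alpha\qquad\text{with}\quad g=O(\delta^2).$$

*From $\beta_0=\Psi^*\alpha_0$ to $\beta_1=\bar\alpha/S$.* Take $\eta=\beta_1-\beta_0$ and $f=0$. Each $\beta_s$ is $\theta$-invariant with $\beta_s(Y)=1$. So $R_s=Y$ and $\eta(R_s)=0$, and the resulting map $\psi_1'$ commutes with $\theta$. Thus $u=\psi_1'\circ\Psi^{-1}$ satisfies
$$u^*(\bar\alpha/S)=\alpha_0,\qquad u\circ e^{tL}=\theta_t\circ u.$$

Set $\Phi=\psi_1^{-1}\circ u$, $T=S\circ u$ and $h=g\circ u$. Then $\Phi^*\alpha=Te^h\alpha_0$, and (a) holds. Property (b) holds because $g=O(\delta^2)$, where $\delta$ is Lipschitz and vanishes on $\Gamma$. Since $Se^g-S=O(\delta^2)$, (11) gives $\min S\le Se^g\le\max S$. Both bounds are attained at the extrema of $S$, which proves (c). Property (e) follows from Step 2, since $\Phi$ maps the critical orbits of $T$ onto the $\theta$-orbits in $\Gamma$.

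Every object was obtained from integrals, flows and the finite-dimensional implicit function theorem, so it depends smoothly on parameters. For $\alpha=\alpha_0$ we have $\tau=S=1$ and $\Psi=\mathrm{id}$, and both isotopies are constant. ∎
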